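\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}[1]{{#1}^\sim_{\mathrm n}}
\newcommand{\ds}[1]{{#1}^\sim_{\mathrm s}}
\newcommand{\da}[1]{{#1}^\sim_{\mathrm a}}

\begin{document}

\title{Order duals as inverse limits of carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an extremally disconnected realcompact space $X$, van Amstel and van der Walt proved that $\C(X)$ is an order dual precisely when it is the inverse limit of its carriers. For other vector lattices their decomposition characterises only the weaker property of being perfect. We determine how far the result on order duals extends. Call a vector lattice a normal dual if it is the order dual of an Archimedean vector lattice whose order bounded functionals are all order continuous. A Dedekind complete vector lattice is a normal dual if and only if it is the inverse limit of those of its carriers which are normal duals. This class is optimal: a perfect vector lattice is a normal dual if and only if every perfect vector lattice locally isomorphic to it is an order dual. We also construct a Banach lattice which is the inverse limit of its carriers, all of them separable dual Banach lattices, but which is neither an order dual nor isomorphic to a dual Banach space. Finally, every infinite dimensional Dedekind complete vector lattice is the inverse limit of a proper ideal of bands, which answers a question of van Amstel and van der Walt.
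\end{abstract}

\maketitle

\section{Introduction}

A vector lattice is an \emph{order dual} if it is lattice isomorphic to $F^\sim$ for some vector lattice $F$. Order duals are perfect, and $L^1[0,1]$ shows that the converse fails. For spaces of continuous functions, however, the two properties coincide. This goes back to Dixmier in the compact case and to Xiong in the realcompact case, see \cite[Theorems 1.2, 1.3 and 6.18]{vAvdW}.

Van Amstel and van der Walt \cite{vAvdW} expressed these properties as decompositions into \emph{carriers}, by which we always mean carriers of positive order continuous functionals. Let $E$ be Dedekind complete and let $\mathbf B_E$ be its Boolean algebra of bands. We say that an ideal $\M$ in $\mathbf B_E$ \emph{decomposes} $E$ if the band projections define a lattice isomorphism from $E$ onto the inverse limit of the bands in $\M$.

\begin{thm}[{\cite[Corollary 6.13 and Theorem 6.21]{vAvdW}}]\label{T:source}\hfill
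\begin{enumerate}
\item[(i)] A Dedekind complete vector lattice is perfect if and only if it is decomposed by the ideal $\M_{\mathrm p}$ of its perfect carriers.
\item[(ii)] Let $X$ be extremally disconnected and realcompact. Then $\C(X)$ is an order dual if and only if it is perfect, if and only if it is decomposed by the ideal $\M_{\mathrm n}$ of all its carriers.
\end{enumerate}
\end{thm}

Only (ii) concerns order duals, and it is confined to $\C(X)$. This leads to the following problem. For which vector lattices does a decomposition into carriers produce an order predual? Our answer uses two notions.

\begin{defn}
A vector lattice is a \emph{normal dual} if it is lattice isomorphic to $F^\sim$ for an Archimedean vector lattice $F$ with $F^\sim=\dn F$. Two Dedekind complete vector lattices are \emph{locally isomorphic} if every non-zero band in either of them contains a non-zero band which is lattice isomorphic to a band in the other.
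\end{defn}

\begin{thm}\label{T:main}
Let $E$ be a Dedekind complete vector lattice. The carriers of $E$ which are normal duals form an ideal $\M_{\mathrm a}$ in $\mathbf B_E$, and the conditions below are equivalent.
\begin{enumerate}
\item[(i)] $E$ is a normal dual.
\item[(ii)] $\M_{\mathrm a}$ decomposes $E$.
\item[(iii)] $E$ is perfect, and each non-zero band in $E$ contains a non-zero band which is a normal dual.
\item[(iv)] $E$ is perfect, and every perfect vector lattice locally isomorphic to $E$ is an order dual.
\end{enumerate}
If $E$ is a Banach lattice, they are also equivalent to
\begin{enumerate}
\item[(v)] $E$ is perfect, and every perfect Banach lattice locally isomorphic to $E$ is linearly isomorphic to a dual Banach space.
\end{enumerate}
\end{thm}

The carriers in Theorem \ref{T:source} (ii) have the form $L^\infty(\mu)=L^1(\mu)^\sim$, so that result is a special case. Its conclusion extends, with $\M_{\mathrm p}$ in place of $\M_{\mathrm n}$, to all Dedekind complete semiprime $f$-algebras and all Dedekind complete atomic vector lattices (Corollary \ref{C:classes}). The main point of Theorem \ref{T:main} is that (iv) and (v) imply (i). Thus normal duals are exactly the perfect spaces whose local structure guarantees a predual.

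One might still hope that a vector lattice is an order dual whenever it is the inverse limit of its carriers and \emph{all} of these are order duals. This is false even for Banach lattices.

\begin{thm}\label{T:counter}
There is a Banach lattice $Y$ with the following properties.
\begin{enumerate}
\item[(i)] $\M_{\mathrm n}$ decomposes $Y$, and every carrier of $Y$ is separable and isometrically lattice isomorphic to the dual of a Banach lattice.
\item[(ii)] $Y$ has the Radon--Nikod\'ym property.
\item[(iii)] $Y$ is not an order dual, and is not linearly isomorphic to a dual Banach space.
\end{enumerate}
\end{thm}

In fact, the isomorphism types of the carriers of a perfect vector lattice do not determine whether it is an order dual (Corollary \ref{C:twins}).

When $E$ is itself a carrier, the decompositions above are trivial. After \cite[Remark 4.12]{vAvdW} it is asked whether a Dedekind complete vector lattice is decomposed by some \emph{proper} ideal. We settle this as well.

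\begin{thm}\label{T:proper}
Let $E$ be a Dedekind complete vector lattice. If an ideal decomposes $E$ and contains an infinite dimensional band, then some strictly smaller ideal decomposes $E$. Moreover, $E$ is decomposed by a proper ideal in $\mathbf B_E$ if and only if $E$ is infinite dimensional.
\end{thm}

We comment on earlier work. Gao, Leung and Xanthos \cite[Theorems 2.3 and 3.4]{GLX} characterised the duals of order continuous Banach lattices. Proposition \ref{P:predual} is a version of their result without a norm, and its proof follows the same plan. That perfect \emph{unital} $f$-algebras are order duals also follows from the work of Huijsmans and de Pagter \cite{HdP}. Talagrand \cite{T81} found a separable dual Banach lattice which, in our terms, is not a normal dual. He also proved that separable Banach lattices with the Radon--Nikod\'ym property are duals \cite{T83}; by Theorem \ref{T:counter}, separability cannot be omitted there. Our counterexamples use a colouring theorem of Shelah \cite{Sh}. The idea of defining a norm from the homogeneous sets of a strong colouring appears in \cite{SS}. No axioms beyond ZFC are used.

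Section \ref{S:prelim} collects the tools we need. Normal duals are studied in Section \ref{S:normal}, and perfect spaces without a predual are constructed in Section \ref{S:nopredual}. Theorems \ref{T:main}, \ref{T:counter} and \ref{T:proper} are proved in Section \ref{S:appl}.

\section{Preliminaries}\label{S:prelim}

\subsection{Vector lattices}

All spaces are real, and our general references are \cite{AB,MN,Z}. We write $E^\sim=\dn E\oplus\ds E$ for the decomposition of the order dual into the band of order continuous functionals and its disjoint complement, whose members are called \emph{singular}. The null ideal and carrier of $\varphi\in E^\sim$ are $N_\varphi=\{u:|\varphi|(|u|)=0\}$ and $C_\varphi=N_\varphi^d$. An order continuous lattice homomorphism is called \emph{normal}. For $v\in E$ we denote by $\hat v$ the evaluation at $v$ on $\dn E$. The space $E$ is \emph{perfect} if $v\mapsto\hat v$ is a lattice isomorphism onto $\dn{(\dn E)}$.

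The next facts are found in \cite[Theorems 1.70 and 1.71]{AB} and \cite[\S110]{Z}.

\begin{thm}\label{T:nakano}\hfill
\begin{enumerate}
\item[(i)] If $F$ is Archimedean, evaluation is a lattice homomorphism from $F$ onto an order dense sublattice of $\dn{(\dn F)}$.
\item[(ii)] A vector lattice $E$ is perfect if and only if $\dn E$ separates its points and every upward directed subset of $E^+$ on which each $0\le g\in\dn E$ is bounded has a supremum.
\item[(iii)] Every order dual is perfect.
\end{enumerate}
\end{thm}

For a perfect vector lattice $E$ put $G=\dn E$, and define
\[
\da E=\bigcap_{\theta\in\ds G}N_\theta,\qquad
\Theta_E=\{0\le\theta\in E^{\sim\sim}:\theta|_G\in\ds G\}.
\]
Then $\da E$ is an ideal in $G$. It is norm closed if $E$ is a Banach lattice.

\begin{lem}\label{L:singular}
Let $E$ be perfect and $G=\dn E$.
\begin{enumerate}
\item[(i)] Let $0\le\theta\in\ds G$ and $g\in G^+$. For all $v\in E^+$ and $\epsilon>0$ there is $h\in[0,g]$ with $\theta(h)=0$ and $(g-h)(v)\le\epsilon$. Hence $g=\sup(N_\theta\cap[0,g])$.
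\item[(ii)] If $\varphi\in E^\sim\setminus\da E$, then $\theta(\varphi)\ne0$ for some $\theta\in\Theta_E$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of (i)]
Since $\hat v$ is order continuous, $\theta\wedge\hat v=0$. So there are $g_n\in[0,g]$, $n\geq 1$, with $\theta(g_n)+(g-g_n)(v)\le2^{-n}\epsilon$. Put $h=\inf g_n$. Then $\theta(h)=0$, and $g-h=\sup(g-g_n)$ gives $(g-h)(v)\le\sum(g-g_n)(v)\le\epsilon$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $Q$ be the band projection of $E^\sim$ onto $G$. If $\varphi\notin G$, choose $v\in E^+$ with $(\varphi-Q\varphi)(v)\neq0$ and set $\theta(\psi)=(\psi-Q\psi)(v)$. If $\varphi\in G$, there is $0\le\theta_0\in\ds G$ with $\theta_0(|\varphi|)>0$, and we may assume that $\theta_0(\varphi^+)>0$. Take $\theta=\theta_0\circ P\circ Q$, where $P$ projects $G$ onto the band generated by $\varphi^+$.
\end{proof}

\subsection{Inverse limits}

The inverse limit of a system of vector lattices $E_\alpha$ and lattice homomorphisms $p_{\beta,\alpha}$ is the sublattice of $\prod E_\alpha$ given by the equations $p_{\beta,\alpha}(u_\beta)=u_\alpha$. If the $p_{\beta,\alpha}$ are normal, it is closed under all suprema which exist in the product.

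For a Dedekind complete $E$ and an ideal $\M$ in $\mathbf B_E$, the band projections $P_B$ make $\M$ into such a system $\mathcal I_\M$. Thus $\M$ decomposes $E$ when the map
\[
P_\M:E\ni u\longmapsto(P_Bu)_{B\in\M}\in\varprojlim\mathcal I_\M
\]
is bijective. We use the following result.

\begin{thm}[{\cite[Theorem 6.11]{vAvdW}}]\label{T:carriers}
The carriers of a Dedekind complete vector lattice $E$ form an ideal $\M_{\mathrm n}$ in $\mathbf B_E$. If $E$ is perfect then $\M_{\mathrm n}$ decomposes $E$.
\end{thm}

\subsection{Colourings}

Let $[A]^2$ denote the set of two-element subsets of $A$. Shelah \cite[\S4]{Sh} proved the relation $\mathrm{Pr}_1(\lambda^{++},\lambda^{++},\lambda^{++},\lambda)$ for every infinite regular cardinal $\lambda$. We need this consequence of it.

\begin{thm}[Shelah]\label{T:shelah}
Let $\lambda$ be an infinite regular cardinal and $\kappa=\lambda^{++}$. There is $c:[\kappa]^2\to\kappa$ such that, for each $\gamma<\kappa$, every family of $\kappa$ pairwise disjoint non-empty finite subsets of $\kappa$ has distinct members $a,b$ with $c(\{\alpha,\beta\})=\gamma$ for all $\alpha\in a$ and $\beta\in b$.
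\end{thm}

Given $c:[\kappa]^2\to\Lambda$ and $g\in\Lambda$, a set $A\subseteq\kappa$ is \emph{$g$-homogeneous} if $c$ equals $g$ on $[A]^2$. Singletons are $g$-homogeneous for every $g$. If $g\ne g'$, a $g$-homogeneous set and a $g'$-homogeneous set have at most one point in common.

\begin{lem}\label{L:colour}
Let $\lambda$ and $\kappa$ be as above, and let $\Lambda$ be a non-empty set with $|\Lambda|\le\lambda$. There is $c:[\kappa]^2\to\Lambda$ with the following property. Whenever $J\subseteq\kappa$ has cardinality $\kappa$, $j:J\to\kappa$ and $g\in\Lambda$, there is a countably infinite $D\subseteq J$ on which $j$ is constant or injective, such that $D$ and $j[D]$ are both $g$-homogeneous.
\end{lem}

\begin{proof}
Compose the colouring of Theorem \ref{T:shelah} with a surjection from $\kappa$ onto $\Lambda$. As $\kappa$ is regular, we may shrink $J$, keeping its cardinality, so that $j$ is constant or injective. Put $a_i=\{i\}$ in the first case and $a_i=\{i,j(i)\}$ in the second. Each ordinal lies in $a_i$ for at most two indices $i$, so after shrinking $J$ again the $a_i$ are pairwise disjoint.

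Call $\{i,i'\}\in[J]^2$ good if $c$ equals $g$ on all pairs with one point in $a_i$ and the other in $a_{i'}$. By the Erd\H{o}s--Dushnik--Miller theorem \cite{DM}, $J$ has either a subset of cardinality $\kappa$ without good pairs, or a countably infinite subset $D$ all of whose pairs are good. Theorem \ref{T:shelah} excludes the first alternative, and $D$ is as required.
\end{proof}

\section{Normal duals}\label{S:normal}

\subsection{Existence of preduals}

\begin{prop}\label{P:predual}
A perfect vector lattice $E$ is a normal dual if and only if $\da E$ separates its points. In that case evaluation is a lattice isomorphism from $E$ onto $(\da E)^\sim=\dn{(\da E)}$.
\end{prop}

\begin{proof}
Put $G=\dn E$ and $J=\da E$. Suppose first that $E=F^\sim=\dn F$ with $F$ Archimedean, and let $\sigma:F\to G$ be evaluation. For $0\le\theta\in\ds G$ we have $v=\theta\circ\sigma\in E^+$. Assume that $v\ne0$. Then the order continuous functional $\hat v$ has a non-zero carrier in $G$. By Lemma \ref{L:singular} (i) and Theorem \ref{T:nakano} (i), there is $x\in F$ with $0<\sigma x\in C_{\hat v}\cap N_\theta$. But then
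\[
0<\hat v(\sigma x)=v(x)=\theta(\sigma x)=0.
\]
Hence $v=0$. It follows that $J$ contains the sublattice $\sigma[F]$, which separates the points of $E$.

Conversely, suppose that $J$ separates the points of $E$, and let $0\le\psi\in J^\sim$. For $g\in G^+$ define
\[
\bar\psi(g)=\sup\{\psi(h):h\in J\cap[0,g]\}.
\]
This number is finite. Otherwise choose $h_n\in J\cap[0,g]$ with $\psi(h_n)\ge4^n$, and let $h$ be the supremum in $G$ of the sums $s_m=\sum_{n=1}^m2^{-n}h_n$. Since $0\le h-s_m\le2^{-m}g$, every positive singular functional vanishes at $h$. Thus $h\in J$ and $\psi(h)\ge2^n$ for all $n$, which is impossible.

By the Riesz decomposition property $\bar\psi$ is additive on $G^+$, so it defines a positive functional on $G$ extending $\psi$. Its singular part vanishes on $J$. Its order continuous part is $\hat v$ for some $v\in E^+$, because $E$ is perfect. So $\psi=\hat v|_J$. The injective map $v\mapsto\hat v|_J$ therefore takes $E^+$ onto $(J^\sim)^+$, and is a lattice isomorphism onto $J^\sim$. Each $\hat v|_J$ is order continuous, since $J$ is an ideal in $G$.
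\end{proof}

\subsection{Permanence properties}

\begin{prop}\label{P:separate}
Let $E$ be perfect. Suppose that for each $0<u\in E$ there is a normal lattice homomorphism $T$ from $E$ into a normal dual with $Tu\ne0$. Then $E$ is a normal dual.
\end{prop}

\begin{proof}
Let $0\ne u\in E$; we may assume that $u^+\neq0$. Choose a normal dual $H$ and a normal lattice homomorphism $T:E\to H$ with $T(u^+)\ne0$. By Proposition \ref{P:predual} there is $0\le g\in\da H$ with $g(T(u^+))>0$. The adjoint $S:\dn H\to\dn E$ of $T$ is interval preserving, as $T$ is a lattice homomorphism \cite[Theorem 2.3]{vAvdW}.

We claim that $Sg\in\da E$. Let $\theta$ be a positive singular functional on $\dn E$. Since $g\in\da H$, the functional $\psi=\theta\circ S$ agrees on $[0,g]$ with its order continuous part. It therefore vanishes at the supremum $h$ of the directed set $N_\psi\cap[0,g]$. The operator $S$ maps this set onto $N_\theta\cap[0,Sg]$, whose supremum is $Sg$ by Lemma \ref{L:singular} (i). Hence $Sh=Sg$ and $\theta(Sg)=\psi(h)=0$, proving the claim.

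If $P$ is the projection onto the band generated by $u^+$, then $(Sg)\circ P$ belongs to the ideal $\da E$ and does not vanish at $u$. Proposition \ref{P:predual} applies.
\end{proof}

\begin{cor}\label{C:permanence}
Bands in normal duals, products of normal duals, and inverse limits of normal duals along normal lattice homomorphisms are normal duals.
\end{cor}

\begin{proof}
In each case the space $E$ is a sublattice of a product $\prod E_\alpha$ of normal duals, closed under the suprema and infima which exist in the product. As the product is Dedekind complete, the coordinate maps $p_\alpha:E\to E_\alpha$ are normal. So the functionals $g\circ p_\alpha$ with $0\le g\in\dn{(E_\alpha)}$ are order continuous and separate the points of $E$. An upward directed subset of $E^+$ on which all of them are bounded has a supremum in each coordinate, and hence in $E$. Thus $E$ is perfect by Theorem \ref{T:nakano} (ii), and Proposition \ref{P:separate} applies.
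\end{proof}

\subsection{Examples}

\begin{example}\label{E:classes}
A perfect vector lattice $E$ is a normal dual if it is atomic, or an ideal in $L^p_{\mathrm{loc}}(\R^d)$ with $1<p\le\infty$, or a semiprime $f$-algebra.
\end{example}

\begin{proof}
We use Proposition \ref{P:separate}. In the first case take the band projections onto atoms, and in the second the restrictions to balls.

In the third case, let $0<u\in E$. Then $u^2>0$, so $g(u^2)>0$ for some $0\le g\in\dn E$. The lattice seminorm $\|w\|=g(w^2)^{1/2}$ comes from a semi-inner product. The associated Hausdorff completion $H$ is therefore a reflexive Banach lattice, and hence a normal dual. The canonical map $T:E\to H$ is a lattice homomorphism with $Tu\neq0$. If $w\ge w_\alpha\downarrow0$ in $E$, then $\|w_\alpha\|^2\le g(ww_\alpha)\to0$, since multiplication by $w$ is order continuous. Thus $T$ is normal.
\end{proof}

The next example is of the kind discovered by Talagrand \cite{T81}. We include a construction because we need its description as a space of measures. Let $K=\prod_{n\ge1}\{1,\dots,2^n\}$, and let $\mu$ be the product of the uniform probability measures. Put
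\[
K_{n,k}=\{\omega\in K:\omega_n=k\},\qquad \mu_{n,k}=2^n\one_{K_{n,k}}\mu,
\]
and let $\mathcal P$ consist of $\mu$ and all the $\mu_{n,k}$.

\begin{example}\label{E:talagrand}
Let $E_0$ be the dual of the completion of $\C(K)$ in the lattice norm $\|f\|=\sup_{\rho\in\mathcal P}\|f\|_{L^2(\rho)}$.
\begin{enumerate}
\item[(i)] $E_0$ is a separable Banach lattice with order continuous norm. It is an ideal in $L^1(\mu)$ containing $L^2(\mu)$, and its unit ball is weak$^*$ compact in $\C(K)^*$.
\item[(ii)] $E_0$ is not a normal dual.
\end{enumerate}
\end{example}

\begin{proof}[Proof of (i)]
Since $\|f\|\le\|f\|_\infty$, the space $E_0$ is an ideal in $\C(K)^*$ with weak$^*$ compact unit ball. For $f\in\C(K)$ we have $\mu_{n,k}(f)\to\mu(f)$ uniformly in $k$, as is seen by approximating $f$ with functions of finitely many coordinates. Hence $\mathcal P$ is countable and weak$^*$ compact. The convex set
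\[
\Pi=\Big\{\sum_{\rho\in\mathcal P}a_\rho\rho:a_\rho\ge0,\ \sum a_\rho=1\Big\}
\]
is a continuous image of the set of probability measures on $\mathcal P$, so it too is weak$^*$ compact.

Let $0<\psi\in E_0$ with $\|\psi\|\le1$. The set $V=\{h\in\C(K)^+:\psi(\sqrt h)\ge1\}$ is convex, and $\max_{\nu\in\Pi}\nu(h)=\|\sqrt h\|^2\ge1$ for $h\in V$. By the minimax theorem a single $\nu=\sum a_\rho\rho\in\Pi$ satisfies $\nu\ge1$ on $V$. By homogeneity, $|\psi(f)|\le\|f\|_{L^2(\nu)}$ for all $f\in\C(K)$. So there is $w$ in the unit ball of $L^2(\nu)$ with
\[
\psi=w\nu=\sum a_\rho\,w\rho,\qquad \sum a_\rho\|w\|_{L^2(\rho)}\le1.
\]
In particular $\psi\ll\mu$. Each map $w\mapsto w\rho$ is a contraction from $L^2(\rho)$ into $E_0$, and we have shown that their ranges span a dense subspace. So $E_0$ is separable. Being also Dedekind complete, it has order continuous norm.
\end{proof}

\begin{proof}[Proof of (ii)]
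By (i), $G=\dn{(E_0)}=E_0^*$ is an ideal of measurable functions which act by integration. Let $0<g\in G$. For each $n$, the measure $\mu$ is the average of the $\mu_{n,k}$, so there is $k_n$ with $g(\mu_{n,k_n})\ge g(\mu)>0$. The $\mu_{n,k_n}$ lie in the unit ball of $E_0$. Let $\theta\ge0$ be a weak$^*$ cluster point of this sequence in $G^*$. Then $\theta(g)>0$.

Put $U_m=\bigcup_{n\ge m}K_{n,k_n}$, so that $\mu(U_m)\to0$. For $h\in G^+$ we have $\theta(h\one_{K\setminus U_m})=0$ and $h\one_{K\setminus U_m}\uparrow h$. The order continuous part of $\theta$ is therefore zero, and $g\notin\da{(E_0)}$. Thus $\da{(E_0)}=\{0\}$, and Proposition \ref{P:predual} gives (ii).
\end{proof}

\section{Perfect spaces without a predual}\label{S:nopredual}

In this section $E$ is a perfect vector lattice which is not a normal dual, and $G=\dn E$. We glue many copies of $E$ together. A predual of the resulting space must represent a singular functional on each copy by an element of the space. The gluing is arranged so that every way of doing this leads to a contradiction.

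In Section \ref{SS:vl} we take $\Lambda=G^+$. In Section \ref{SS:bl}, where $E$ is a Banach lattice, we take $\Lambda=\{g\in G^+:\|g\|\le1\}$. Fix a regular cardinal $\lambda\ge|E|+|E^\sim|+|E^{\sim\sim}|$, put $\kappa=\lambda^{++}$, and let $c:[\kappa]^2\to\Lambda$ be as in Lemma \ref{L:colour}. Let $\iota_i:E\to E^\kappa$ be the $i$th coordinate embedding. For a functional $f$ we write $f_i=f\circ\iota_i$.

\begin{lem}\label{L:select}
Let $Y$ be an ideal in $E^\kappa$ containing every $\iota_i[E]$, and let $W\subseteq Y^\sim$ separate the points of $Y$. Suppose that for all $i<\kappa$ and $\theta\in\Theta_E$ there is $w\in Y$ with $f(w)=\theta(f_i)$ for every $f\in W$.

Then there are $\theta\in\Theta_E$, $g\in\Lambda$, $v\in E$, a countably infinite set $D\subseteq\kappa$, a map $j:D\to\kappa$ and elements $w^i\in Y$, $i\in D$, such that
\begin{enumerate}
\item[(a)] $\theta(g)=0$ and $g(|v|)>0$;
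\item[(b)] $f(w^i)=\theta(f_i)$ and $(w^i)_{j(i)}=v$ for all $f\in W$ and $i\in D$;
\item[(c)] $j$ is constant or injective, and $D$ and $j[D]$ are $g$-homogeneous.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i<\kappa$. The set $\{f_i:f\in W\}\subseteq E^\sim$ separates the points of $E$, so by Proposition \ref{P:predual} it is not contained in $\da E$. Lemma \ref{L:singular} (ii) gives $\theta_i\in\Theta_E$ which does not vanish on this set. The corresponding element $w^i\in Y$ is non-zero. Choose $j(i)$ with $v_i=(w^i)_{j(i)}\neq0$. Some member of $\Lambda$ is non-zero at $|v_i|$, and Lemma \ref{L:singular} (i) gives $g_i\in\Lambda$ below it with $\theta_i(g_i)=0<g_i(|v_i|)$.

There are at most $\lambda$ possible triples $(\theta_i,g_i,v_i)$. Hence one triple $(\theta,g,v)$ occurs on a set $J$ of cardinality $\kappa$. Now apply Lemma \ref{L:colour}.
\end{proof}

Every ideal $Y$ in $E^\kappa$ containing all $\iota_i[E]$ is locally isomorphic to $E$. Indeed, the $\iota_i[E]$ are bands in $Y$, and every non-zero band in $Y$ meets one of them non-trivially.

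\subsection{Vector lattices}\label{SS:vl}

\begin{thm}\label{T:vl}
Let $Y$ consist of all $u\in E^\kappa$ such that
\[
\sum_{i\in A}g(|u_i|)<\infty
\]
for every $g\in G^+$ and every $g$-homogeneous set $A$. Then $Y$ is perfect and locally isomorphic to $E$, but is not an order dual.
\end{thm}

\begin{proof}
Clearly $Y$ is an ideal in $E^\kappa$ containing all $\iota_i[E]$. For $g$-homogeneous $A$, the functional $u\mapsto\sum_{i\in A}g(u_i)$ is order continuous on $Y$, being the supremum of its finite partial sums. Already for singletons $A$ these functionals separate points. If all of them are bounded on an upward directed subset of $Y^+$, that set has a coordinatewise supremum because $E$ is perfect, and the supremum belongs to $Y$ by monotone convergence. So $Y$ is perfect.

Suppose that $Y=F^\sim$, and let $\sigma:F\to Y^\sim$ be evaluation. For $\theta\in\Theta_E$ and $i<\kappa$, the functional $x\mapsto\theta((\sigma x)_i)$ is positive on $F$, and so belongs to $Y^+$. Hence Lemma \ref{L:select} applies to $W=\sigma[F]$, and the elements $w^i$ and $v$ which it provides are positive.

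Let $x\in F^+$ and $f=\sigma x$. We claim that $w^i(x)=\theta(f_i)$ is zero for all but finitely many $i\in D$. If not, choose distinct $i_n\in D$ with $\theta(f_{i_n})>0$. Since $\theta(g)=0$, we have $f_{i_n}\not\le2^ng$. So there is $y_n\in E^+$ with
\[
f_{i_n}(y_n)=1,\qquad g(y_n)<2^{-n}.
\]
Let $u\in E^\kappa$ have coordinates $u_{i_n}=y_n$, and zero elsewhere. Then $\sum_ig(u_i)\le1$. For $g'\ne g$, a $g'$-homogeneous set contains at most one $i_n$. Therefore $u\in Y$. But $f(u)\ge\sum_{n=1}^mf_{i_n}(y_n)=m$ for every $m$, a contradiction.

By the claim, $w(x)=\sum_{i\in D}w^i(x)$ defines a positive functional on $F$. Thus $w\in Y$, and $w$ dominates every finite sum of distinct terms. If $j$ has the constant value $k$, then $g(w_k)\ge ng(v)$ for every $n$. If $j$ is injective, then $\sum_{k\in j[D]}g(w_k)=\infty$, although $j[D]$ is $g$-homogeneous. Both are impossible.
\end{proof}

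\subsection{Banach lattices}\label{SS:bl}

Now let $E$ be a Banach lattice, and recall that $\Lambda$ is the positive part of the unit ball of $G$. Since $E$ is lattice isomorphic to the band $\dn G$ in $G^*$, the formula $\|x\|=\sup_{g\in\Lambda}g(|x|)$ defines an equivalent lattice norm on $E$. We use this norm from here on. For $u\in E^\kappa$ put
\begin{equation}\label{Eq:norm}
\|u\|=\sup\bigg(\sum_{k=1}^m\Big(|A_k|^{-1/4}\sum_{i\in A_k}g_k(|u_i|)\Big)^2\bigg)^{1/2}.
\end{equation}
The supremum is over all $m$, all $g_1,\dots,g_m\in\Lambda$, and all pairwise disjoint non-empty finite sets $A_1,\dots,A_m$ such that $A_k$ is $g_k$-homogeneous.

Using singletons for the lower bound and H\"older's inequality for the upper bound, we get
\begin{equation}\label{Eq:twosided}
\Big(\sum_i\|u_i\|^2\Big)^{1/2}\le\|u\|\le\Big(\sum_i\|u_i\|^{4/3}\Big)^{3/4}.
\end{equation}
Suppose that $u$ is supported on a $g$-homogeneous set. Each $A_k$ with $g_k\ne g$ meets this set in at most one point. Separating these terms from the others gives
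\begin{equation}\label{Eq:homog}
\|u\|\le\sum_ig(|u_i|)+\Big(\sum_i\|u_i\|^2\Big)^{1/2}.
\end{equation}

\begin{thm}\label{T:bl}
The space $Y=\{u\in E^\kappa:\|u\|<\infty\}$ is a perfect Banach lattice locally isomorphic to $E$. It is not an order dual, and it is not linearly isomorphic to a dual Banach space.
\end{thm}

\begin{proof}
The space $Y$ is an ideal in $E^\kappa$, and each $\iota_i$ is an isometry into $Y$. The lattice norm \eqref{Eq:norm} dominates the coordinate norms and is lower semicontinuous for coordinatewise convergence, so it is complete. On $Y^+$ it is the supremum of the order continuous functionals
\begin{equation}\label{Eq:norming}
u\longmapsto\sum_{k=1}^mt_k|A_k|^{-1/4}\sum_{i\in A_k}g_k(u_i),\qquad t_k\ge0,\quad\sum t_k^2\le1,
\end{equation}
each of which has norm at most $1$.

Let $U\subseteq Y^+$ be upward directed, with every member of $\dn Y$ bounded on $U$. The uniform boundedness principle on $\dn Y$, together with \eqref{Eq:norming}, shows that $U$ is norm bounded. Its coordinatewise supremum exists because $E$ is perfect, and \eqref{Eq:norming} gives
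\begin{equation}\label{Eq:fatou}
\|\sup U\|=\sup_{u\in U}\|u\|.
\end{equation}
Hence $Y$ is perfect.

Suppose that $Y$ is an order dual or is isomorphic to a dual Banach space. Let $W$ be the image of the predual in $Y^*$. Then $W$ separates points, and restriction to the predual defines an operator $R:Y^{**}\to Y$ with
\[
f(R\xi)=\xi(f),\qquad f\in W,\ \xi\in Y^{**}.
\]
This operator is bounded; in the case of an order dual, because it is positive. So Lemma \ref{L:select} applies, and $w^i=R\iota_i^{**}\theta$ for $i\in D$.

The positive part of the unit ball of $E$ is weak$^*$ dense in that of $E^{**}$. Choose a net $(x_\alpha)$ in $E^+$ converging weak$^*$ to $\theta$, with $\|x_\alpha\|\le\|\theta\|$. Then $g(x_\alpha)\to\theta(g)=0$. Let $D_n\subseteq D$ have $n$ elements, and let $\epsilon_i=\pm1$. By \eqref{Eq:homog},
\[
\Big\|\sum_{i\in D_n}\epsilon_i\iota_ix_\alpha\Big\|\le ng(x_\alpha)+\sqrt n\,\|\theta\|.
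\]
Passing to the weak$^*$ limit in $Y^{**}$ and then applying $R$, we obtain
\begin{equation}\label{Eq:upper}
\Big\|\sum_{i\in D_n}\epsilon_iw^i\Big\|\le\sqrt n\,\|R\|\|\theta\|.
\end{equation}

If $j$ is constant, one coordinate of $\sum_{i\in D_n}w^i$ equals $nv$. This contradicts \eqref{Eq:upper} for large $n$. If $j$ is injective, let $z$ be the average of $|\sum_{i\in D_n}\epsilon_iw^i|$ over all choices of signs. For $k\in D_n$, the average of $\epsilon_k\sum_{i\in D_n}\epsilon_iw^i$ is $w^k$. So $z\ge|w^k|$, and in particular $z_{j(k)}\ge|v|$. Using the $g$-homogeneous set $j[D_n]$ in \eqref{Eq:norm}, we find
\[
n^{3/4}g(|v|)\le\|z\|\le\sqrt n\,\|R\|\|\theta\|.
\]
This also fails for large $n$.
\end{proof}

\section{Applications}\label{S:appl}

\subsection{The decomposition theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:carriers} and Corollary \ref{C:permanence}, $\M_{\mathrm a}$ is downward closed, and with $A$ and $B$ it contains $A+B=A\oplus(B\cap A^d)$. So it is an ideal.

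Assume (i). Then $E$ is perfect and all its bands are normal duals, which gives (iii). Also $\M_{\mathrm a}=\M_{\mathrm n}$, so Theorem \ref{T:carriers} gives (ii). Corollary \ref{C:permanence} shows that (ii) implies (i).

Assume (iii), and let $0<u\in E$. The band generated by $u$ contains a non-zero band $B$ which is a normal dual, and $P_Bu\neq0$. So (i) follows from Proposition \ref{P:separate}.

If (i) holds, any perfect vector lattice $Y$ locally isomorphic to $E$ satisfies (iii). Hence $Y$ is a normal dual and is lattice isomorphic to $(\da Y)^\sim$. This proves (iv). If $Y$ is a Banach lattice, then so is $\da Y$, and $(\da Y)^\sim=(\da Y)^*$. Lattice isomorphisms between Banach lattices are bounded, so (v) follows too.

Finally, (iv) implies (i) by Theorem \ref{T:vl}, and (v) implies (i) by Theorem \ref{T:bl}.
\end{proof}

\begin{cor}\label{C:classes}
Let $E$ be a Dedekind complete vector lattice which is atomic, or an ideal in $L^p_{\mathrm{loc}}(\R^d)$ with $1<p\le\infty$, or a semiprime $f$-algebra. Then $E$ is an order dual if and only if it is perfect, if and only if $\M_{\mathrm p}$ decomposes $E$. In that case $\da E$ is an order predual of $E$.
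\end{cor}

\begin{proof}
Combine Example \ref{E:classes} and Proposition \ref{P:predual} with Theorems \ref{T:source} (i) and \ref{T:nakano} (iii).
\end{proof}

\subsection{Spaces whose carriers are order duals}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Let $Y$ be the space of Theorem \ref{T:bl}, built from the lattice $E_0$ of Example \ref{E:talagrand}. The norm of $E_0$ is unchanged by the renorming in Section \ref{SS:bl}, since $G=E_0^*$. Property (iii) holds, and $\M_{\mathrm n}$ decomposes $Y$ because $Y$ is perfect.

For $S\subseteq\kappa$ let $Y_S$ be the band of elements supported on $S$. In computing $\|u\one_S\|$ it suffices to use sets $A_k\subseteq S$. Consequently
\[
\|u\one_S\|^2+\|u\one_{\kappa\setminus S}\|^2\le\|u\|^2.
\]
Since $\|u\|$ is the supremum of $\|u\one_S\|$ over finite $S$, the finitely supported elements are dense in $Y$. So $Y_S$ is separable for countable $S$, and every separable subspace of $Y$ lies in such a band. Every carrier does too. Indeed, for $\varphi\in Y^*$ the upper estimate in \eqref{Eq:twosided} gives $\sum_i\|\varphi_i\|^4<\infty$, so $S=\{i:\varphi_i\neq0\}$ is countable, and $C_\varphi\subseteq Y_S$.

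Separable dual spaces have the Radon--Nikod\'ym property, which passes to closed subspaces and is separably determined. So (i) and (ii) will follow once we show that, for countable $S$, every non-zero band $B\subseteq Y_S$ is isometrically the dual of a Banach lattice.

Regard $Y_S$ as an ideal of measurable functions on $S\times K$, with the measure $\mu$ on each copy of $K$. Then $B$ consists of those functions in $Y_S$ which vanish almost everywhere outside some Borel set $Z$. By \eqref{Eq:norming} and separability, there are Borel functions $h_1,h_2,\ldots:S\times K\to[0,\infty)$ with
\[
\|u\|=\sup_l\int h_l|u|,\qquad u\in B.
\]
By Lusin's theorem and exhaustion, $Z$ is up to a null set the union of countably many disjoint compact sets $L_r\subseteq Z$, each inside one copy of $K$, such that every $h_l$ is continuous on every $L_r$.

Let $F_1$ be the linear span of the functions which are continuous on one $L_r$ and zero elsewhere. By integration, $F_1$ defines a sublattice of $B^*$ which separates the points of $B$. Let $F$ be its norm closure.

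We show that the unit ball of $B$ is $\sigma(B,F)$-compact. Let $(u^\alpha)$ be a universal net in this ball. By Example \ref{E:talagrand} (i), for each $r$ the nets $u^\alpha\one_{L_r}$ and $|u^\alpha|\one_{L_r}$ converge weak$^*$, as measures, to elements $x_r$ and $y_r$ of the corresponding copy of $E_0$. These are concentrated on $L_r$, and $|x_r|\le y_r$. By Tietze's theorem the convergence holds against every function in $\C(L_r)$. Hence
\[
\int h_l\sum_{r\le n}|x_r|\le\lim_\alpha\sum_{r\le n}\int_{L_r}h_l|u^\alpha|\le1
\]
for all $l$ and $n$. Thus $\|\sum_{r\le n}|x_r|\|\le1$ for all $n$. By \eqref{Eq:fatou}, the disjoint sum $u=\sum_rx_r$ belongs to the unit ball of $B$. The net $(u^\alpha)$ converges to $u$ on $F_1$, and hence on $F$.

Evaluation therefore maps the unit ball of $B$ injectively onto a weak$^*$ compact subset of the unit ball of $F^*$. This subset is weak$^*$ dense by the bipolar theorem, so evaluation is an isometry of $B$ onto $F^*$. An element of $B$ is positive exactly when it is positive on $F_1^+$, so the isometry is a lattice isomorphism.
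\end{proof}

\begin{cor}\label{C:twins}
There are perfect vector lattices $Y_1$ and $Y_2$ which have the same carriers up to lattice isomorphism, such that $Y_2$ is an order dual and $Y_1$ is not.
\end{cor}

\begin{proof}
Keep the notation of the preceding proof. For $\delta<\kappa$ let $\mathcal T_\delta$ be the set of isomorphism types of carriers of $Y_{\kappa\setminus\delta}$. These sets decrease with $\delta$. They have at most $2^{\aleph_0}\le\lambda$ elements, because the carriers are separable. So they are constant from some $\delta$ onwards. For this $\delta$ put $Y_1=Y_{\kappa\setminus\delta}$. The restriction of $c$ to $\kappa\setminus\delta$ retains the property in Lemma \ref{L:colour}, so $Y_1$ is not an order dual by Theorem \ref{T:bl}.

Carriers have countable supports, and each type in $\mathcal T_\delta$ occurs on every tail of $\kappa$. We can therefore choose recursively pairwise disjoint carriers $B_\tau$ of $Y_1$, one of each type $\tau\in\mathcal T_\delta$. Write $B_\tau=F_\tau^\sim$ and put
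\[
Y_2=\prod B_\tau=\Big(\bigoplus F_\tau\Big)^\sim.
\]
Each $B_\tau$ is a carrier of $Y_2$. Order continuous functionals on $Y_2$ depend on only finitely many coordinates \cite[Theorem 2.5]{vAvdW}. So each carrier of $Y_2$ is a band in a finite sum of the $B_\tau$, and is isomorphic to a carrier of $Y_1$ by Theorem \ref{T:carriers}.
\end{proof}

\begin{remark}
Theorem \ref{T:counter} shows that a space decomposed by order duals need not be an order dual. The converse implication fails for a simpler reason. Any ideal which decomposes $\C[0,1]^\sim$ contains a band $L^1(A)$, where $A$ has positive Lebesgue measure. If this band were $F^\sim$, evaluation would be a non-zero lattice homomorphism from $F$ into $L^\infty(A)$. Composing it with a suitable real-valued lattice homomorphism would give an atom in $F^\sim=L^1(A)$, which has none.
\end{remark}

\subsection{Proper ideals of bands}

We need two facts about an infinite complete Boolean algebra of cardinality $\beta$. Pierce \cite{P} proved that $\beta^{\aleph_0}=\beta$. Balcar and Fran\v{e}k \cite{BF} proved that the algebra has an independent subset of cardinality $\beta$, so that its Stone space has $2^\beta$ points.

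\begin{proof}[Proof of Theorem \ref{T:proper}]
Represent $E$ as an order dense ideal in $\C^\infty(\Omega)$, where $\Omega$ is the Stone space of $\mathbf B_E$ \cite[\S50]{LZ}. Here $\C^\infty(\Omega)$ consists of the continuous functions from $\Omega$ into $[-\infty,\infty]$ which are finite on a dense set. We identify bands with clopen sets, so that $P_Vu=u\one_V$. For an ideal $\M$, the map $P_\M$ is injective exactly when $\bigcup\M$ is dense.

Suppose that $\M$ decomposes $E$ and that $U\in\M$ is infinite. Let $\beta$ be the number of clopen subsets of $U$. Then $|U|=2^\beta$. A function $f\in\C^\infty(U)$ is determined by the clopen sets $\overline{\{f>q\}}$ with $q$ rational, so
\[
|\C^\infty(U)|\le\beta^{\aleph_0}=\beta.
\]

Call $p\in U$ \emph{exceptional} if there is $f\in\C^\infty(\Omega)\setminus E$, vanishing outside $U$, such that $f\one_V\in E$ for every clopen $V$ not containing $p$. The same $f$ cannot serve for two distinct points, since a clopen set $V$ separating them would give $f=f\one_V+f\one_{\Omega\setminus V}\in E$. So at most $\beta$ points of $U$ are exceptional. At most $\beta$ are isolated. Choose $p\in U$ which is neither, and put
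\[
\M'=\{V\in\M:p\notin V\}.
\]
This is an ideal which omits $U$. Its union $(\bigcup\M)\setminus\{p\}$ is dense, so $P_{\M'}$ is injective.

Let $(u_V)\in\varprojlim\mathcal I_{\M'}$. The $u_V$ define a continuous extended real-valued function on the dense open set $\bigcup\M'$. Since $\Omega$ is extremally disconnected, this function extends to some $f\in\C^\infty(\Omega)$. If $V$ is clopen and $p\notin V$, then $U\cap V\in\M'$, so $(f\one_U)\one_V\in E$. As $p$ is not exceptional, $f\one_U\in E$. It follows that
\[
f\one_V=f\one_{V\cap U}+f\one_{V\setminus U}\in E,\qquad V\in\M.
\]
Because $\M$ decomposes $E$, there is $u\in E$ with $u\one_V=f\one_V$ for all $V\in\M$. Then $P_{\M'}u=(u_V)$. Hence $\M'$ decomposes $E$.

If $E$ is infinite dimensional, apply this to $\M=\mathbf B_E$. If $E$ is finite dimensional, then $\Omega$ is finite, and the only ideal with dense union is $\mathbf B_E$ itself.
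\end{proof}

In particular, every infinite dimensional perfect vector lattice is decomposed by a proper ideal of perfect carriers, and every infinite dimensional normal dual by a proper ideal of carriers which are normal duals.

\end{document}
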